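\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\reg}{\mathtt r}
\newcommand{\te}{\mathtt e}
\newcommand{\tM}{\mathtt M}
\newcommand{\tN}{\mathtt N}
\newcommand{\eWB}{\mathtt e_{\mathrm{WB}}}
\newcommand{\DBF}{\Delta_{\mathrm{BF}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
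\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the Benjamin-Feir figure ``8''\\ for generalized Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider generalized Korteweg-de Vries equations linearized at a small amplitude periodic traveling wave. Maspero and Radakovic proved that the spectrum near the origin either is purely imaginary or contains a closed figure ``8''. We give a short proof of their theorem, including the expansions of the eigenvalues, the regularity of the remainders and the block-diagonal form. We use the three lowest Fourier coefficients as coordinates on the critical spectral subspace. Parity then reduces the whole problem to one coefficient of one $3\times 3$ determinant, which is read off the traveling wave equation. No symplectic structure, expansion of a basis or block-decoupling procedure is needed. In stating the theorem we make explicit a uniformity hypothesis used tacitly in the original proof, and we correct the order of one remainder; both amendments are shown to be needed.
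\end{abstract}

\section{Introduction}

This paper concerns the generalized Korteweg-de Vries equations
\begin{equation}\label{eq}
\pa_t u+\cM(D)u_x+(u^2)_x=0,\qquad x\in\R ,
\end{equation}
in which $u$ is real, $D:=-\im\pa_x$, and $\cM(D)$ is the Fourier multiplier with symbol $\fm(\xi)$. Suitable choices of $\fm$ give the KdV, Whitham, Kawahara and intermediate long-wave equations.

Like the water waves of Benjamin and Feir \cite{BF}, the small periodic traveling waves of \eqref{eq} may be unstable under long wave perturbations. Criteria for this instability were proved by Johnson \cite{J} and Hur-Johnson \cite{HJ}. Maspero and Radakovic \cite{MR} then described the three eigenvalues near the origin for all small amplitudes and Floquet exponents, and showed that the unstable ones trace a closed figure ``8''. Their proof adapts the method of Berti-Maspero-Ventura \cite{BMV} and has three stages. One constructs a symplectic basis with Kato's transformation operators, expands this basis and the corresponding matrix, and block-diagonalizes the matrix in two steps. Kaushik and Deconinck \cite{KD} treated monomial nonlinearities by similar techniques. We know of no other proof of the theorem of \cite{MR}.

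Our goal is to prove that theorem without any of these three stages. We begin with the hypotheses.

\medskip
\noindent{\bf Assumption A.}
\begin{itemize}
\item[(A1)] $\fm$ is real and even.
\item[(A2)] $\fm\in\cC^\reg(\R)$ for an integer $\reg\ge3$, and $C_1|\xi|^m\le\fm(\xi)\le C_2|\xi|^m$ for large $|\xi|$, where $m\ge-1$ and $C_1,C_2>0$.
\item[(A3)] $\inf\{|\fm(n)-\fm(1)|: n=0,2,3,\dots\}>0$.
\item[(A4)] There are $C>0$ and $\ell\in\mathbb N$ such that, for $|\mu|\le 1/C$ and all integers $n\ge C$,
\[
|\fm(n+\mu)-\fm(1)|\ge 1/C,\qquad |\fm^{(j)}(n+\mu)|\le Cn^\ell\quad(1\le j\le\reg).
\]
\end{itemize}
Condition (A4) is not listed in \cite{MR}, but it is used there in a stronger form; see comment 2 below.

Put $m_\star:=\max(1,1+m)$, and let $\av{f}$ be the mean value of $f$ on $\T:=\R/2\pi\mathbb Z$. The traveling waves that we consider solve
\begin{equation}\label{stat}
cu-\cM(D)u-u^2=0 .
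\end{equation}
Their existence is classical (see e.g.\ \cite{HJ,MR}). We include a proof of what we need.

\begin{theorem}\label{thm:waves}
Let Assumption {\rm A} hold and fix $s\ge m_\star+1$. Equation \eqref{stat} has a family of even solutions $(u_\e,c_\e)\in H^s(\T)\times\C$, holomorphic in $\e$ near $0\in\C$ and real for real $\e$, such that the coefficient of $\cos x$ in $u_\e$ is exactly\footnote{An analytic change of parameter $\e\mapsto\e+\cO(\e^3)$ does not affect the statements of Theorems \ref{main1} and \ref{main2}.} $\e$, and
\begin{gather}
u_\e=\e\cos x+\cO(\e^2),\qquad u_{-\e}(x)=u_\e(x+\pi),\qquad c_{-\e}=c_\e, \label{wave1}\\
c_\e-2\av{u_\e}=\fm(1)+\tfrac12\fa\,\e^2+\cO(\e^3),\qquad \fa:=\frac1{\fm(1)-\fm(2)} . \label{wave2}
\end{gather}
\end{theorem}

\begin{proof}
Write $u=\e(\cos x+w)$ with $w=\sum_{n\ge0,\,n\ne1}w_n\cos(nx)\in H^s$. We have to solve
\[
(c-\cM(D))(\cos x+w)=\e(\cos x+w)^2 .
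\]
At the solution $(\e,c,w)=(0,\fm(1),0)$ the differential in $(c,w)$ is $(\hat c,\hat w)\mapsto\hat c\cos x+(\fm(1)-\cM(D))\hat w$. By (A2) and (A3) it is an isomorphism onto the even functions of $H^{s+1-m_\star}$. The holomorphic implicit function theorem gives a locally unique solution. The equation is invariant under complex conjugation and under $(\e,w(x))\mapsto(-\e,-w(x+\pi))$, so uniqueness gives reality and \eqref{wave1}. The components along $\cos(2x)$ and $\cos x$ read
\[
w_2=\tfrac12\fa\e+\cO(\e^2),\qquad c-\fm(1)=\e(2w_0+w_2)+\cO(\e^3).
\]
Since $\av{u_\e}=\e w_0$, we obtain \eqref{wave2}.
\end{proof}

\noindent{\bf Assumption B.} With dots denoting derivatives, none of the following numbers vanishes:
\begin{equation}\label{coeff}
\te_{12}:=\dot\fm(1),\qquad
\te_d:=\dot\fm(1)+\fm(1)-\fm(0),\qquad
\te_b:=-\dot\fm(1)-\tfrac12\ddot\fm(1),\qquad
\te_w:=\fa+\frac2{\te_d}.
\end{equation}
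These are the coefficients of \cite{MR}, where the \emph{Whitham-Benjamin coefficient} is defined as
\[
\eWB:=\te_w\te_b=
\frac{\big(\dot\fm(1)+\frac12\ddot\fm(1)\big)\big(\dot\fm(1)+3\fm(1)-2\fm(2)-\fm(0)\big)}
{\big(\fm(2)-\fm(1)\big)\big(\dot\fm(1)+\fm(1)-\fm(0)\big)} .
\]

In the frame moving with the wave, the linearization of \eqref{eq} is $\cL_\e:=\pa_x\circ(c_\e-\cM(D)-2u_\e)$. Its spectrum on $L^2(\R)$ is studied through the Floquet operators
\begin{equation}\label{L}
\cL_{\mu,\e}:=(\pa_x+\im\mu)\circ\big(c_\e-\cM(D+\mu)-2u_\e\big),\qquad \mu\in[-\tfrac12,\tfrac12),
\end{equation}
which act on $L^2(\T,\C)$ with domain $H^{m_\star}(\T,\C)$.

\begin{itemize}
\item {\bf Notation:} $r(\e^2,\mu^2)$ stands for a real function of class $\cC^{\reg-2}$ bounded by $C(\e^2+\mu^2)$ near the origin, not necessarily the same at each occurrence. The symbols $r(\e^2)$ and $\hat r_j(\e,\mu)$ have the same meaning, with the bounds $C\e^2$ and $C(|\e|+|\mu|)$.
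\end{itemize}

\begin{theorem}[{Maspero-Radakovic \cite[Theorem 1.3]{MR}}]\label{main1}
Let Assumptions {\rm A} and {\rm B} hold. There are $\delta,\mu_0,\e_1>0$ such that, for real $|\mu|\le\mu_0$ and $|\e|\le\e_1$, the spectrum of $\cL_{\mu,\e}$ in the disc $|\lambda|\le\delta$ consists, with algebraic multiplicity, of the three eigenvalues
\begin{equation}\label{eigs}
\begin{aligned}
\lambda_0(\mu,\e)&=\im\big(\fm(1)-\fm(0)\big)\mu+\im\mu\, r(\e^2,\mu^2),\\
\lambda_1^\pm(\mu,\e)&=-\im\mu\big(\te_{12}+r(\e^2,\mu^2)\big)\pm\mu\sqrt{\DBF(\mu,\e)} .
\end{aligned}
\end{equation}
Here $\sqrt{\DBF}=\im\sqrt{|\DBF|}$ when $\DBF<0$, and
\begin{equation}\label{DBF}
\DBF(\mu,\e)=\eWB\,\e^2\big(1+\hat r_1(\e,\mu)\big)-\te_b^2\,\mu^2\big(1+\hat r_2(\e,\mu)\big).
\end{equation}
\begin{itemize}
\item[(i)] If $\eWB>0$, there is a function $\underline\mu:[0,\e_1)\to[0,\mu_0)$ of class $\cC^{\reg-2}$,
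\[
\underline\mu(\e)=\frac{\sqrt{\eWB}}{|\te_b|}\big(\e+r(\e^2)\big),
\]
such that $\DBF(\cdot,\e)$ is positive on $[0,\underline\mu(\e))$, zero at $\underline\mu(\e)$ and negative on $(\underline\mu(\e),\mu_0)$. Thus $\lambda_1^\pm$ have opposite nonzero real parts for $0<\mu<\underline\mu(\e)$. They collide at $-\im\mu(\te_{12}+r(\e^2))$ for $\mu=\underline\mu(\e)$, and they are purely imaginary for $\underline\mu(\e)\le\mu<\mu_0$.
\item[(ii)] If $\eWB<0$, the three eigenvalues are purely imaginary.
\end{itemize}
\end{theorem}

Three comments are in order.

\medskip
1. \textsc{The figure ``8'':} Fix a small $\e>0$ in case (i). The imaginary part of $\lambda_1^\pm$ is strictly monotone on $[0,\underline\mu(\e)]$, because its derivative is close to $-\te_{12}\ne0$. The real parts vanish only at the endpoints. The two branches therefore form a simple closed loop through the origin. The other loop is its complex conjugate, and corresponds to $\mu<0$.

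\medskip
2. \textsc{Relation with the statement in \cite{MR}:} We have made two amendments, both justified in Appendix \ref{app}.

First, \cite[Section 2 and Lemma 3.1]{MR} take it as a consequence of (A1)--(A3) that $\cL_{\mu,\e}$ is $\cC^\reg$ in $\mu$ in operator norm, and use this for $\cL_{\mu,\e}:H^{m_\star}\to L^2$. At $\e=0$ this property, together with (A2) and (A3), implies (A4). So we assume less than the original proof does. The property does not follow from (A1)--(A3), and the theorem is false if either half of (A4) is simply dropped. All the examples of \cite{MR} satisfy (A4).

Second, the collision point is printed in \cite[Theorem 1.3]{MR} as $-\im\mu(\te_{12}+r(\e^3))$. It is the product $\mu r$ that has size $\e^3$, in agreement with \cite[Theorem 2.4]{MR}.

The block-diagonal form of \cite[Theorem 2.4]{MR} is proved in Theorem \ref{main2}. Symbols with only one-sided derivatives at $0$, allowed by \cite[Remark 1.1]{MR}, are covered by Remark \ref{rem:onesided}.

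\medskip
3. \textsc{Comparison with earlier methods:} Several of our ingredients are known.
\begin{itemize}
\item The generalized kernel at $\mu=0$, the rescaled real cubic and its parities are used by Johnson \cite{J} and Hur-Johnson \cite{HJ}. They expand the matrix and find the sign of the discriminant of the cubic.
\item The singular rescaling of a Jordan block is standard, see \cite{JZB} and \cite[Lemma 5.1]{MR}.
\item For water waves, Sun-Wahl\'en \cite{SW} (see the account in \cite{FS}) arrange that the reduced matrix inherits the exact Jordan structure at $\mu=0$. Fan-Sun \cite{FS} obtain a real rescaled matrix from reversibility alone. These works extend a basis and a dual basis by Kato's operators, expand the entries and perform one block reduction.
\item Also for water waves, Chen-Nguyen \cite{CN1,CN2} replace block-decoupling by continuing the simple roots of the characteristic polynomial and dividing them out, as we do in Section \ref{sec:factor}. They expand both the matrix and those roots.
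\item Using the unperturbed projection as a chart on a perturbed spectral subspace goes back to Bloch \cite{B}.
\end{itemize}
What we add is the observation that, in this chart, none of these expansions is needed. Only three entries of the matrix matter beyond their values at $\e=0$. Two follow from differentiating \eqref{stat}, and the third is the mean value of $-2\e\cos^2x$. Holomorphy in $\e$ then gives the regularity $\cC^{\reg-2}$ without any tracking of remainders.

\medskip
\noindent{\bf Strategy and plan of the paper.} In Section \ref{sec:complete} we state the complete spectral result and deduce Theorem \ref{main1} from it. In Sections \ref{sec:pert} and \ref{sec:matrix} we represent $\cL_{\mu,\e}$ on its critical subspace as $\im\mu\tN$, with $\tN$ a real $3\times3$ matrix. In Section \ref{sec:factor} we split off the simple eigenvalue of $\tN$. The discriminant of the remaining quadratic is even in $\e$ and explicit at $\e=0$. Hence only its $\e^2$ coefficient at $\mu=0$ has to be found, and we read it from $\det(\tN(0,\e)+\te_{12})$. Appendix \ref{app} is not used in the proof.

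\section{The complete spectrum near the origin}\label{sec:complete}

We allow $\e$ to be complex and work with
\begin{equation}\label{A}
\cA_{\mu,\e}:=-\im\cL_{\mu,\e}=\omega(D+\mu)+(D+\mu)\circ V_\e ,
\end{equation}
where
\begin{equation}\label{V}
\omega(\xi):=\xi\big(\fm(1)-\fm(\xi)\big),\qquad V_\e:=c_\e-\fm(1)-2u_\e=-2\e\cos x+\cO(\e^2).
\end{equation}
The function $\omega$ is odd, with $\omega(1)=0$, $\dot\omega(1)=-\te_{12}$ and $\ddot\omega(1)=2\te_b$. By Taylor's formula the functions
\begin{equation}\label{ab}
\alpha(\mu):=\frac{\omega(1+\mu)-\omega(1-\mu)}{2\mu}=-\te_{12}+\cO(\mu^2),\qquad
\beta(\mu):=\frac{\omega(1+\mu)+\omega(1-\mu)}{2\mu^2}=\te_b+\cO(\mu)
\end{equation}
are of class $\cC^{\reg-2}$.

\begin{itemize}
\item {\bf Notation:} $\cF^k$ is the set of functions of $(\mu,\e)$, defined near the origin of $\R\times\C$, which are of class $\cC^k$ and holomorphic in $\e$. We call such a function \emph{real} if it is real for real $\e$. Neighborhoods of the origin are shrunk without mention.
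\end{itemize}

\begin{theorem}\label{main2}
Let Assumptions {\rm A} and {\rm B} hold. There are $\delta>0$ and real functions $\nu_0,\nu_1,\gamma\in\cF^{\reg-2}$, with
\begin{equation}\label{nus}
\nu_0=\fm(1)-\fm(\mu)+\cO(\e^2),\qquad \nu_1=\alpha(\mu)+\cO(\e^2),\qquad \gamma(0,0)=\eWB,
\end{equation}
such that the following holds for small real $(\mu,\e)$, where
\begin{equation}\label{Delta}
\DBF:=\e^2\gamma(\mu,\e)-\mu^2\beta(\mu)^2 .
\end{equation}
The spectrum of $\cL_{\mu,\e}$ in $|\lambda|\le\delta$ consists, with algebraic multiplicity, of $\im\mu\nu_0$ and $\im\mu\nu_1\pm\mu\sqrt{\DBF}$. For $\mu\ne0$ the corresponding spectral subspace has a basis in which $\cL_{\mu,\e}$ has the matrix
\begin{equation}\label{block}
\begin{pmatrix}\mathtt U&0\\0&\im\mu\nu_0\end{pmatrix},\qquad
\mathtt U:=\im\mu\nu_1+\mu\begin{pmatrix}0&\te_b\\ \DBF/\te_b&0\end{pmatrix}.
\end{equation}
\end{theorem}

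The matrix \eqref{block} is that of \cite[Theorem 2.4]{MR}, with the remainders called $r_1,r_2,r_3,r_6$ there equal to zero.

\begin{proof}[Proof of Theorem \ref{main1} from Theorem \ref{main2}]
Formulas \eqref{eigs} follow from \eqref{ab}, \eqref{nus} and $\fm(\mu)=\fm(0)+\cO(\mu^2)$. Formula \eqref{DBF} holds with $\hat r_1:=\gamma/\eWB-1$ and $\hat r_2:=\beta^2/\te_b^2-1$, which belong to $\cC^{\reg-2}\subset\cC^1$ and vanish at the origin.

If $\eWB<0$, then $\gamma<0$ near the origin. Hence $\DBF\le0$, which is (ii).

If $\eWB>0$, then $\varphi:=\sqrt\gamma/|\beta|$ is positive and of class $\cC^{\reg-2}$, and $\DBF=\beta^2(\e\varphi+\mu)(\e\varphi-\mu)$. For $\mu,\e\ge0$ this has the sign of $\e\varphi-\mu$, whose $\mu$-derivative is at most $-\frac12$ for small $\e$. The implicit function theorem gives a unique zero $\underline\mu(\e)$, of class $\cC^{\reg-2}$, and $\underline\mu(\e)=\e\varphi(\underline\mu(\e),\e)=\e\varphi(0,0)+\cO(\e^2)$. This is (i).
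\end{proof}

In the proof of Theorem \ref{main2} we shall divide by $\mu$, which costs one derivative, and by $\e$, which costs none.

\begin{lemma}\label{lem:div}
Let $f\in\cF^k$.
\begin{itemize}
\item[(i)] If $k\ge2$ and $f(0,\cdot)=0$, then $f/\mu\in\cF^{k-1}$. If moreover $f$ is even in $\mu$, then $f/\mu^2\in\cF^{k-2}$.
\item[(ii)] If $f$ is even in $\e$, then $f(\mu,\e)=f(\mu,0)+\e^2g(\mu,\e)$ with $g\in\cF^k$.
\end{itemize}
\end{lemma}

\begin{proof}
By the formulas of Taylor and Cauchy, the last one on a small fixed circle, the three quotients are
\[
\int_0^1(\pa_\mu f)(t\mu,\e)\,\di t,\qquad
\int_0^1(1-t)(\pa_\mu^2f)(t\mu,\e)\,\di t,\qquad
\frac1{2\pi\im}\oint\frac{f(\mu,\zeta)}{\zeta^2(\zeta-\e)}\,\di\zeta .\qedhere
\]
\end{proof}

\section{The separated eigenvalues in Fourier coordinates}\label{sec:pert}

We use one standard fact \cite[Theorem III.6.17]{K}. Suppose that a circle lies in the resolvent set of a closed operator $\cA$. Then $P:=\frac1{2\pi\im}\oint(z-\cA)^{-1}\di z$ is a projector. Its range, the spectral subspace, lies in the domain of $\cA$ and is invariant. The restriction of $\cA$ to it has as spectrum the part of $\sigma(\cA)$ inside the circle.

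Let $\Pi$ be the orthogonal projector of $L^2(\T)$ onto the Fourier modes $-1,0,1$. On its range $\cV_0$ we always use the ordered basis
\begin{equation}\label{basis}
\cos x,\qquad \im\sin x,\qquad 1 .
\end{equation}

\begin{lemma}\label{lem:chart}
There is $\delta>0$ such that, for small $(\mu,\e)\in\R\times\C$, the circle $|z|=\delta$ lies in the resolvent set of $\cA_{\mu,\e}$, and $\Pi$ maps the spectral subspace $\cV_{\mu,\e}$ isomorphically onto $\cV_0$. The inverse $G_{\mu,\e}:\cV_0\to\cV_{\mu,\e}\subset L^2$ belongs to $\cF^\reg$, and $G_{\mu,\e}=\mathrm{Id}+\cO(\e)$.
\end{lemma}

\begin{proof}
By Assumption A there is $\delta>0$ such that, for small $\mu$,
\[
|\omega(k+\mu)|\ge2\delta|k|^{m_\star}\quad\text{if }|k|\ge2,\qquad |\omega(k+\mu)|\le\delta/2\quad\text{if }|k|\le1 .
\]
Let $|z|=\delta$. By these bounds and (A4), the symbol of $R:=(z-\omega(D+\mu))^{-1}$ satisfies
\begin{equation}\label{symb}
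\big|\pa_\mu^j(z-\omega(k+\mu))^{-1}\big|\le C(1+|k|)^{j\ell-m_\star},\qquad 0\le j\le\reg .
\end{equation}
Take $s=\reg\ell+m_\star+1$ in Theorem \ref{thm:waves}. Then $W:=(D+\mu)\circ V_\e$ and $\pa_\mu W$ have norm $\cO(\e)$ from $H^{t+1}$ to $H^t$, for $0\le t\le\reg\ell$. Hence the Neumann series
\[
(z-\cA_{\mu,\e})^{-1}=\sum_{n\ge0}R(WR)^n
\]
converges in the norm of operators $L^2\to H^{m_\star}$. Integrating in $z$, we find that the projector is $P=\Pi+\cO(\e)$.

Now apply the series to $f\in\cV_0\subset H^{\reg\ell}$. By \eqref{symb} each $\mu$-derivative costs at most $\ell$ Sobolev indices. The $\mu$-derivatives of the $n$-th term up to order $\reg$ are therefore continuous in $L^2$, by dominated convergence, and bounded by $C(n+1)^\reg(C|\e|)^n$. They are also holomorphic in $\e$. Summing and integrating, we get $Pf\in\cF^\reg$.

If $v\in\cV_{\mu,\e}$ and $\Pi v=0$, then $v=(P-\Pi)v$, so $v=0$. Moreover $\Pi P|_{\cV_0}=\mathrm{Id}+\cO(\e)$ is invertible. Thus $\Pi:\cV_{\mu,\e}\to\cV_0$ is bijective, with inverse $G_{\mu,\e}=P(\Pi P|_{\cV_0})^{-1}$.
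\end{proof}

The restriction of $\cA_{\mu,\e}$ to $\cV_{\mu,\e}$ is therefore similar to the operator on $\cV_0$
\begin{equation}\label{M}
\tM(\mu,\e):=\Pi\cA_{\mu,\e}G_{\mu,\e}=\omega(D+\mu)+(D+\mu)\,\Pi\, V_\e\, G_{\mu,\e}.
\end{equation}
We identify $\tM$ with its matrix in the basis \eqref{basis}. It belongs to $\cF^\reg$ and is characterized by
\begin{equation}\label{char}
\tM(\mu,\e)\,\Pi v=\Pi\cA_{\mu,\e}v\qquad\text{for all }v\in\cV_{\mu,\e}.
\end{equation}

\begin{lemma}[Symmetries]\label{lem:sym}
The matrix $\tM$ is real. The entries $\tM_{12},\tM_{32},\tM_{21},\tM_{23}$ are even in $\mu$, and the others are odd in $\mu$. The entries $\tM_{13},\tM_{23},\tM_{31},\tM_{32}$ are odd in $\e$, and the others are even in $\e$.
\end{lemma}

\begin{proof}
Put $\bar\rho v(x):=\overline{v(-x)}$, $\rho v(x):=v(-x)$ and $\tau v(x):=v(x+\pi)$. By \eqref{wave1} and the evenness of $\fm$ and $u_\e$,
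\[
\bar\rho\,\cA_{\mu,\e}\,\bar\rho=\cA_{\mu,\e}\ \ (\e\in\R),\qquad
\rho\,\cA_{\mu,\e}\,\rho=-\cA_{-\mu,\e},\qquad
\tau\cA_{\mu,\e}\,\tau=\cA_{\mu,-\e}.
\]
The three involutions commute with $\Pi$. They map the corresponding spectral subspaces onto each other, because the circle $|z|=\delta$ is invariant under $z\mapsto\bar z$ and $z\mapsto-z$. By \eqref{char}, $\tM$ satisfies the same three identities. In the basis \eqref{basis}, $\bar\rho$ conjugates the coordinates, $\rho=\operatorname{diag}(1,-1,1)$ and $\tau=\operatorname{diag}(-1,-1,1)$.
\end{proof}

\section{Matrix representation after rescaling}\label{sec:matrix}

At $\mu=0$ the traveling wave equation determines $\tM$.

\begin{lemma}\label{lem:mu0}
One has $\tM_{21}(0,\e)=-\fa\e^2+\cO(\e^3)$ and $\tM_{23}(0,\e)=-2\e$. All the other entries of $\tM(0,\e)$ vanish.
\end{lemma}

\begin{proof}
Write $\cA_{0,\e}=D\cB_\e$ with $\cB_\e:=c_\e-\cM(D)-2u_\e$. Differentiating \eqref{stat} in $x$ and in $\e$ gives $\cB_\e Du_\e=0$ and $\cB_\e\pa_\e u_\e=-(\pa_\e c_\e)u_\e$. Hence, with $v_\e:=\pa_\e(u_\e-\av{u_\e})$,
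\[
\cA_{0,\e}Du_\e=0,\qquad \cA_{0,\e}1=-2Du_\e,\qquad
\cA_{0,\e}v_\e=-\pa_\e\big(c_\e-2\av{u_\e}\big)\,Du_\e .
\]
The vectors $v_\e$, $Du_\e$, $1$ are annihilated by $\cA_{0,\e}^2$, so they lie in $\cV_{0,\e}$. Their images under $\Pi$ are exactly $\cos x$, $\e\,\im\sin x$, $1$. The claim follows from \eqref{char} and \eqref{wave2} for $\e\ne0$, and by continuity for $\e=0$.
\end{proof}

For $\mu\neq0$ put $Y:=\operatorname{diag}(\mu,1,\mu)$ and
\begin{equation}\label{N}
\tN:=\frac1\mu\,Y^{-1}\tM\,Y=
\begin{pmatrix}
\tM_{11}/\mu&\tM_{12}/\mu^2&\tM_{13}/\mu\\
\tM_{21}&\tM_{22}/\mu&\tM_{23}\\
\tM_{31}/\mu&\tM_{32}/\mu^2&\tM_{33}/\mu
\end{pmatrix}.
\end{equation}
Then the restriction of $\cL_{\mu,\e}$ to $\cV_{\mu,\e}$ is similar to $\im\mu\tN$.

\begin{proposition}\label{prop:N}
The matrix $\tN$ extends to a real element of $\cF^{\reg-2}$, and its characteristic polynomial is even in $\e$. Moreover
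\begin{equation}\label{N0}
\tN(\mu,0)=\begin{pmatrix}\alpha&\beta&0\\ \mu^2\beta&\alpha&0\\0&0&\fm(1)-\fm(\mu)\end{pmatrix}
\end{equation}
and
\begin{equation}\label{det}
\det\big(\tN(0,\e)+\te_{12}\big)=\te_d\,\eWB\,\e^2+\cO(\e^3).
\end{equation}
\end{proposition}

\begin{proof}
The entries that are divided in \eqref{N} vanish at $\mu=0$ by Lemma \ref{lem:mu0}. The two that are divided by $\mu^2$ are even in $\mu$ by Lemma \ref{lem:sym}. So $\tN\in\cF^{\reg-2}$ by Lemma \ref{lem:div}(i). The matrix $\tN$ is real and has the same parities in $\e$ as $\tM$. In particular $\tN(\mu,-\e)=\tau\tN(\mu,\e)\tau$, so its characteristic polynomial is even in $\e$.

By \eqref{M}, $\tM(\mu,0)=\omega(D+\mu)$. This multiplier acts by
\[
\cos x\mapsto\mu\alpha\cos x+\mu^2\beta\,\im\sin x,\qquad
\im\sin x\mapsto\mu^2\beta\cos x+\mu\alpha\,\im\sin x,\qquad
1\mapsto\mu\big(\fm(1)-\fm(\mu)\big),
\]
which proves \eqref{N0}.

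The entry $\tM_{31}$ is the mean value of $\tM\cos x$. By \eqref{M}, \eqref{V} and $G_{\mu,\e}=\mathrm{Id}+\cO(\e)$,
\[
\tN_{31}=\av{V_\e\, G_{\mu,\e}\cos x}=-2\e\av{\cos^2x}+\cO(\e^2)=-\e+\cO(\e^2).
\]
Lemma \ref{lem:mu0} gives $\tN_{21}(0,\e)$ and $\tN_{23}(0,\e)$. For the other six entries we use only \eqref{N0} and the parity in $\e$. The result is
\[
\tN(0,\e)+\te_{12}=
\begin{pmatrix}
\cO(\e^2)&\te_b+\cO(\e^2)&\cO(\e)\\
-\fa\e^2+\cO(\e^3)&\cO(\e^2)&-2\e\\
-\e+\cO(\e^2)&\cO(\e)&\te_d+\cO(\e^2)
\end{pmatrix}.
\]
Expand the determinant along the first row. The first and third terms are $\cO(\e^4)$. The second is $\te_b(\fa\te_d+2)\e^2+\cO(\e^3)$, and $\fa\te_d+2=\te_d\te_w$ by \eqref{coeff}.
\end{proof}

\section{Factorization of the characteristic polynomial}\label{sec:factor}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $p(\nu;\mu,\e):=\det(\tN(\mu,\e)-\nu)$. By Proposition \ref{prop:N} the coefficients of $p$ are real, even in $\e$ and in $\cF^{\reg-2}$, and
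\begin{equation}\label{p0}
p(\nu;\mu,0)=\big(\fm(1)-\fm(\mu)-\nu\big)\big((\nu-\alpha)^2-\mu^2\beta^2\big).
\end{equation}

\noindent\underline{Step 1: the simple root.}
At $(\mu,\e)=(0,0)$ the root $\fm(1)-\fm(0)$ is simple, since it differs from the double root $-\te_{12}$ by $\te_d\ne0$. As $\reg-2\ge1$, the implicit function theorem continues it to a root $\nu_0\in\cF^{\reg-2}$. By uniqueness $\nu_0$ is real and even in $\e$, and $\nu_0(\mu,0)=\fm(1)-\fm(\mu)$. Dividing $p$ by $\nu_0-\nu$ and completing the square, we define $\nu_1$ and $\DBF$ by
\begin{equation}\label{factor}
p(\nu;\mu,\e)=(\nu_0-\nu)\big((\nu-\nu_1)^2+\DBF\big).
\end{equation}
These two functions are real polynomials in $\nu_0$ and the coefficients of $p$. So they too are real, even in $\e$ and in $\cF^{\reg-2}$. By \eqref{p0}, $\nu_1(\mu,0)=\alpha$ and $\DBF(\mu,0)=-\mu^2\beta^2$. Lemma \ref{lem:div}(ii) now gives the first two formulas of \eqref{nus}, and \eqref{Delta} with a real $\gamma\in\cF^{\reg-2}$.

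\smallskip
\noindent\underline{Step 2: the value of $\gamma(0,0)$.}
Evaluate \eqref{factor} at $\mu=0$ and $\nu=-\te_{12}$. Since $\nu_1(0,\e)=-\te_{12}+\cO(\e^2)$, we get
\[
\det\big(\tN(0,\e)+\te_{12}\big)=\big(\te_d+\cO(\e^2)\big)\big(\cO(\e^4)+\e^2\gamma(0,\e)\big).
\]
Comparison with \eqref{det} gives $\gamma(0,0)=\eWB$.

For $\mu\ne0$ the eigenvalues of $\cL_{\mu,\e}$ on $\cV_{\mu,\e}$ are $\im\mu$ times the roots of \eqref{factor}, that is, $\im\mu\nu_0$ and $\im\mu\nu_1\pm\mu\sqrt{\DBF}$. These formulas also hold for $\mu=0$, because $\tM(0,\e)$ is nilpotent by Lemma \ref{lem:mu0}.

\smallskip
\noindent\underline{Step 3: the matrix \eqref{block}.}
Put
\[
g_2:=(\tN-\nu_0)(0,1,0)^\top,\qquad
g_1:=\frac{\im}{\te_b}(\tN-\nu_1)g_2,\qquad
g_3:=\big((\tN-\nu_1)^2+\DBF\big)(0,0,1)^\top .
\]
At the origin, \eqref{N0} gives $g_1=(-\im\te_d,0,0)^\top$, $g_2=(\te_b,-\te_d,0)^\top$ and $g_3=(0,0,\te_d^2)^\top$. Hence $g_1,g_2,g_3$ is a basis of $\C^3$ for small $(\mu,\e)$. By \eqref{factor} and the Cayley-Hamilton theorem, $(\tN-\nu_1)^2g_2=-\DBF\, g_2$ and $\tN g_3=\nu_0g_3$. Therefore
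\[
\im(\tN-\nu_1)g_1=\frac{\DBF}{\te_b}\,g_2,\qquad \im(\tN-\nu_1)g_2=\te_b\,g_1 ,
\]
and $\im\mu\tN$ has the matrix \eqref{block} in this basis.
\end{proof}

\begin{remark}[Symbols singular at the origin]\label{rem:onesided}
Suppose that the even symbol $\fm$ is only of class $\cC^\reg$ on $[0,\infty)$. Its values near $0$ enter $\cA_{\mu,\e}$ only through the number $\fm(\mu)$, on the constant mode. Replace that number by an independent real parameter $\theta$ close to $\fm(0)$. The new operator is affine in $\theta$ and has the symmetries of Lemma \ref{lem:sym} for each fixed $\theta$. At $\mu=0$ it does not depend on $\theta$, because $D$ annihilates constants. So Sections \ref{sec:pert}--\ref{sec:factor} apply unchanged, with $\theta$ as a parameter, and give $\nu_0,\nu_1,\gamma$ of class $\cC^{\reg-2}$ in $(\mu,\theta,\e)$.

Setting $\theta=\fm(\mu)$, we obtain Theorems \ref{main2} and \ref{main1}, with regularity $\cC^{\reg-2}$ on $\mu\ge0$ and with $\fm(\mu)$ in place of $\fm(0)$ in the formula for $\lambda_0$. This replacement makes no difference if $\dot\fm(0^+)=0$. Otherwise it is necessary, as one sees at $\e=0$.
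\end{remark}

\appendix

\section{On the two amendments to the statement}\label{app}

\paragraph{The first half of (A4).}
Take a symbol satisfying Assumptions A and B with $\eWB>0$ and $\fm(1)>0$, for instance $\sqrt{\tanh(\mathtt h\xi)/\xi}$ with $\mathtt h$ large. Modify it smoothly and evenly on $|\xi|>\frac52$, so that it stays there between two positive constants and
\[
\fm(n)=2\fm(1),\qquad \fm(n+\tfrac1n)=\fm(1)\qquad(n\ge3).
\]
Then (A1)--(A3) and B hold with $m=0$, and the derivatives can be taken of polynomial growth. But $\cL_{1/n,0}\,e^{\im nx}=0$. So there is a fourth eigenvalue near the origin for arbitrarily small $\mu$.

\paragraph{The second half of (A4).}
Take a symbol of any order satisfying A and B, with $\eWB>0$. Fix a small $\e>0$. By \eqref{stat}, $u_\e$ is not a trigonometric polynomial. Hence there are arbitrarily large $n$ such that the projector $Q$ onto the modes $\pm n$ satisfies $QDu_\e\ne0$. For small real $t$, Section \ref{sec:pert} applies to
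\[
\cA^t_\mu:=\cA_{\mu,\e}-t(D+\mu)Q .
\]
At $\mu=0$ the matrix $\tM$ of this operator has zero third row. By the parities in $\mu$, its eigenvalues are $0$ and $\pm\sqrt{\tM_{12}\tM_{21}}$. For small $t$ we have $\tM_{21}\ne0$, by Lemma \ref{lem:mu0}. If $\tM_{12}=0$, the odd function $v:=G(\im\sin x)$ solves $(\cB_\e-tQ)v=0$. Pairing with $Du_\e\in\ker\cB_\e$ gives $t\,(Qv,Du_\e)_{L^2}=0$. This is impossible for small $t\ne0$, because $v\to Du_\e/\e$ as $t\to0$. Thus $\cA^t_0$ has a nonzero eigenvalue, which tends to $0$ with $t$.

We can therefore choose $\e_j\to0$, increasing $n_j\ge3$, arbitrarily small $t_j\neq0$, and then $0<\mu_j<\mu_{j-1}/4$ (with $\mu_1<\frac14$), so that the corresponding operator $\cA^{t_j}_{\mu_j}$ has an eigenvalue $z_j$ with $j\mu_j<|z_j|<1/j$. Add to $\fm$, evenly, smooth bumps of height $t_j$ and radius $\mu_j/2$ centered at the four points $\pm n_j\pm\mu_j$. The symbol is unchanged near each integer. The waves, (A1)--(A3), B and the first half of (A4) are all preserved. At $(\mu_j,\e_j)$ the new operator $\cA_{\mu,\e}$ is exactly $\cA^{t_j}_{\mu_j}$. This contradicts \eqref{eigs}, by which the eigenvalues near the origin are $\cO(\mu)$ uniformly in $\e$.

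\paragraph{The collision point.}
By \eqref{ab}, Lemma \ref{lem:div}(ii) and the expansion of $\underline\mu$,
\[
\nu_1(\underline\mu(\e),\e)=-\te_{12}+\Big(\frac{\omega^{(3)}(1)}{6}\,\frac{\eWB}{\te_b^2}+\frac12\pa_\e^2\nu_1(0,0)\Big)\e^2+o(\e^2).
\]
The matrix $\tN(0,\e)$ involves at most two $\mu$-derivatives of $\tM$. So $\pa_\e^2\nu_1(0,0)$, like $\eWB$ and $\te_b$, depends only on the values of $\fm,\dot\fm,\ddot\fm$ at the integers. On the other hand $\omega^{(3)}(1)=-3\ddot\fm(1)-\fm^{(3)}(1)$. With those values fixed, the coefficient of $\e^2$ vanishes for just one value of $\fm^{(3)}(1)$. In general, then, the remainder $r(\e^2)$ at the collision point cannot be replaced by $r(\e^3)$.

\end{document}
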